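\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\B}{\mathbf{B}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\Leaf}{\mathrm{Leaf}}
\newcommand{\Node}{\mathrm{Node}}
\newcommand{\wild}{\_}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\FV}{\mathcal{FV}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\I}[1]{\llbracket #1\rrbracket}

\spnewtheorem{thm}{Theorem}{\bfseries}{\rmfamily}
\spnewtheorem{lem}[thm]{Lemma}{\bfseries}{\rmfamily}
\spnewtheorem{dfn}[thm]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{expl}{Example}{\bfseries}{\rmfamily}
\newenvironment{prf}[1][]
  {\par\medskip\noindent\textbf{Proof#1.}\ }
  {\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Refinement Types as Sets of Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Simple Proof of Roux's Termination Criterion}
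\institute{}
\maketitle

\begin{abstract}
Refinement types can record the shape of the arguments passed to a
function, and thereby give a dependency graph for a higher-order rewrite
system. Roux showed that a decrease condition on this graph implies strong
normalization of all well-typed terms, without assuming confluence or
left-linearity. We give a simpler, self-contained proof of his theorem. A
term is described by the set of \emph{constructor paths} that occur in its
reducts, and a pattern also denotes a set of paths. Matching then gives an
equality of sets, the edges of the graph come from inclusions, and the
quantity that decreases is a cardinality.
\end{abstract}

\section{Introduction}

A type can say more about a program than which datatype it returns.
\emph{Refinement types} \cite{FP91} describe the shape of a value, and
\emph{sized types} \cite{HPS96,Bla04} bound its size. Both kinds of
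information are used by the \emph{dependency pair} method for first-order
termination \cite{AG00}: shapes determine which function calls can follow
one another, and sizes show that a cycle of calls cannot be repeated
forever.

In a higher-order rule such as
\[ f\ (\Node\ x\ y)\to(\lambda z.f\ z)\ x \]
the call $f\ z$ reveals neither the shape nor the size of its argument.
Roux \cite{Rou11a,Rou11b} recovers both from the type of $z$. He refines
the type of binary trees by \emph{patterns}, builds a dependency graph from
these patterns, and proves strong normalization when they decrease along
the cycles of the graph.

The delicate point is the meaning of a pattern variable. The rules need not
be confluent, so one term may have normal forms of several shapes. Roux
interprets a variable by a set of closed patterns. His proof must then
pass back and forth between terms, their normal forms and these sets, and
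finally extract a decreasing sequence of normal forms by K\"onig's lemma.

In this article we observe that the possible results of a term need not be
kept apart. We superpose all reducts of $t$, and retain only the set $S(t)$
of paths that lead through constructors to a constructor. Under a valuation
$\theta$, a pattern $p$ denotes a set of paths $p\theta$ as well. Three
elementary facts then carry the proof.
\begin{itemize}
\item If $t$ matches a left-hand side argument whose type has pattern $p$,
  then $S(t)=p\theta$ for the valuation read off from the match.
\item For such a pattern, $p\theta\subseteq q\theta'$ implies that $p$ and
  $q$ pass the unification test that defines the edges of the graph.
\item If $q$ is strictly embedded in $p$ and $p\theta$ is finite, then
  $q\theta$ has fewer elements than $p\theta$.
\end{itemize}
The rest is the usual computability argument \cite{GLT89}, which we give in
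full. We recall the system in section~\ref{sec:syntax}, state the theorem
in section~\ref{sec:main} and prove it in section~\ref{sec:proof}.
Section~\ref{sec:comp} compares the proof with earlier work.

\section{Syntax and Typing Rules}\label{sec:syntax}

The definitions in this section and the next are due to Roux
\cite{Rou11a}. Patterns, types and terms are given by
\[
\begin{array}{rcl}
p,q &::=& \alpha\mid\leaf\mid\node(p,q)\mid\wild\mid\bot\\
T,U &::=& \B(p)\mid T\to U\mid\forall\alpha.T\\
t,u &::=& x\mid f\mid t\ u\mid t\ p\mid\lambda x{:}T.t\mid\Lambda\alpha.t
          \mid\Leaf\mid\Node
\end{array}
\]
where $\alpha$ is a pattern variable, $x$ a term variable and $f$ a
function symbol. Bound variables are always chosen fresh. For a context
$\Gamma$, we write $\FV(\Gamma)$ for the pattern variables free in its
types. A free occurrence of $\alpha$ in a type is \emph{negative} if it
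lies in the domain of an odd number of arrows, and \emph{positive}
otherwise.

Each symbol $f$ comes with numbers $k=k_f\le n=n_f$ and a closed type
\[
\tau_f=\forall\alpha_1\ldots\alpha_n.A_f,\qquad
A_f=\B(\alpha_1)\to\cdots\to\B(\alpha_k)\to T_f .
\]
Its first $k$ term arguments are called \emph{recursive}. The
\emph{positivity condition} requires that none of
$\alpha_1,\ldots,\alpha_k$ occur negatively in $T_f$.

The relations $\ll$ on patterns and $\le$ on types are generated by
\begin{gather*}
p\ll\wild\qquad \bot\ll p\qquad \alpha\ll\alpha\qquad \leaf\ll\leaf\qquad
\frac{p_1\ll q_1\quad p_2\ll q_2}{\node(p_1,p_2)\ll\node(q_1,q_2)}\\[1ex]
\frac{p\ll q}{\B(p)\le\B(q)}\qquad
\frac{T_2\le T_1\quad U_1\le U_2}{T_1\to U_1\le T_2\to U_2}\qquad
\frac{T\le U}{\forall\alpha.T\le\forall\alpha.U}
\end{gather*}
Since $\ll$ is reflexive, both relations are stable under substitution of
patterns. The typing rules are listed in figure~\ref{fig:typing}.

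\begin{figure}[t]
\begin{gather*}
\frac{(x:T)\in\Gamma}{\Gamma\vdash x:T}\ \textbf{ax}\qquad
\frac{}{\Gamma\vdash f:\tau_f}\ \textbf{symb}\qquad
\frac{}{\Gamma\vdash\Leaf:\B(\leaf)}\ \textbf{leaf-intro}\\[1.5ex]
\frac{}{\Gamma\vdash\Node:\forall\alpha\beta.\B(\alpha)\to\B(\beta)\to
  \B(\node(\alpha,\beta))}\ \textbf{node-intro}\\[1.5ex]
\frac{\Gamma,x:T\vdash t:U}{\Gamma\vdash\lambda x{:}T.t:T\to U}\
  \textbf{t-lam}\qquad
\frac{\Gamma\vdash t:T\to U\quad\Gamma\vdash u:T}{\Gamma\vdash t\ u:U}\
  \textbf{t-app}\\[1.5ex]
\frac{\Gamma\vdash t:T\quad\alpha\notin\FV(\Gamma)}
  {\Gamma\vdash\Lambda\alpha.t:\forall\alpha.T}\ \textbf{p-lam}\qquad
\frac{\Gamma\vdash t:\forall\alpha.T}
  {\Gamma\vdash t\ p:T\{\alpha\mapsto p\}}\ \textbf{p-app}\\[1.5ex]
\frac{\Gamma\vdash t:T\quad T\le U}{\Gamma\vdash t:U}\ \textbf{sub}
\end{gather*}
\caption{Typing Rules}\label{fig:typing}
\end{figure}

The arguments of left-hand sides are typed by a stricter judgement,
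\emph{minimal typing}:
\begin{gather*}
\frac{\alpha\notin\FV(\Gamma,\Gamma')}
  {\Gamma,x:\B(\alpha),\Gamma'\vdash_{\min}x:\B(\alpha)}\qquad
\frac{}{\Gamma\vdash_{\min}\Leaf:\B(\leaf)}\\[1ex]
\frac{\Gamma\vdash_{\min}l_1:\B(p_1)\quad\Gamma\vdash_{\min}l_2:\B(p_2)}
  {\Gamma\vdash_{\min}\Node\ p_1\ p_2\ l_1\ l_2:\B(\node(p_1,p_2))}
\end{gather*}
The patterns so obtained are \emph{minimal}: they contain neither $\wild$
nor $\bot$.

A \emph{call} is a term $g\ q_1\ldots q_{n_g}$, where $g$ is a function
symbol and the $q_j$ are patterns. A term is \emph{fully applied} if each
occurrence of a function symbol in it is the head of a call.

\begin{dfn}\label{def:rule}
A \emph{well-typed rule} for $f$, with $k=k_f$ and $n=n_f$, has the form
\[ f\ p_1\ldots p_k\ \beta_{k+1}\ldots\beta_n\ l_1\ldots l_k\to r \]
where, for some context $\Gamma$:
\begin{itemize}
\item $\Gamma\vdash_{\min}l_i:\B(p_i)$ for each $i\le k$, and the $\beta_j$
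  are distinct variables outside $\FV(\Gamma)$;
\item $\Gamma\vdash r:T_f\phi$, where $\phi(\alpha_i)=p_i$ for $i\le k$ and
  $\phi(\alpha_j)=\beta_j$ for $j>k$;
\item $r$ is fully applied, and its free term variables occur in
  $l_1,\ldots,l_k$.
\end{itemize}
\end{dfn}

We fix a finite set $\R$ of well-typed rules. They may overlap, and a
variable may occur several times in a left-hand side.

\begin{dfn}
Each call $g\ q_1\ldots q_{n_g}$ in the right-hand side of a rule as above
yields a \emph{type dependency pair}
\[ f^\sharp(p_1,\ldots,p_{k_f})\to g^\sharp(q_1,\ldots,q_{k_g}). \]
We write $p\bowtie q$ if $p$ and $q$ unify once every occurrence of a
variable or of $\wild$ has been replaced by its own fresh variable. The
\emph{typed dependency graph} $\G$ has the pairs of $\R$ as vertices. It
has an edge from $f^\sharp(\vec p)\to g^\sharp(\vec q)$ to
$g^\sharp(\vec p')\to h^\sharp(\vec q')$ when $p'_i\bowtie q_i$ for all
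$i\le k_g$.
\end{dfn}

\begin{dfn}
The \emph{embedding} relation $\rhd$ on patterns without $\wild$, with
reflexive closure $\unrhd$, is generated by:
\begin{itemize}
\item $\node(p_1,p_2)\rhd q$ if $p_1\unrhd q$ or $p_2\unrhd q$;
\item $\node(p_1,p_2)\rhd\node(q_1,q_2)$ if $p_1\unrhd q_1$ and
  $p_2\unrhd q_2$, and $p_i\rhd q_i$ for some $i$.
\end{itemize}
\end{dfn}

\section{Operational Semantics and the Main Theorem}\label{sec:main}

Computation ignores annotations. The \emph{erasure} $|t|$ is the untyped
$\lambda$-term obtained from $t$ by deleting pattern arguments, pattern
binders and the types of bound variables. \emph{Reduction} $\to$ on untyped
terms is the closure under contexts of
\[ (\lambda x.t)\ u\to t\{x\mapsto u\}\qquad\mbox{and}\qquad
   |l|\sigma\to|r|\sigma \]
for all rules $l\to r$ in $\R$ and all substitutions $\sigma$. We write
$\to^*$ for its reflexive and transitive closure, and $\SN$ for the set of
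untyped terms that admit no infinite reduction.

\begin{thm}[Roux]\label{thm:main}
Suppose that each strongly connected component of $\G$ that contains a
cycle has a \emph{recursive index} $\iota$, assigning a number
$1\le\iota(f)\le k_f$ to each of its symbols $f$, such that:
\begin{itemize}
\item every pair $f^\sharp(\vec p)\to g^\sharp(\vec q)$ of the component
  satisfies $p_{\iota(f)}\unrhd q_{\iota(g)}$;
\item every cycle of the component contains a \emph{strict} pair, that is,
  one with $p_{\iota(f)}\rhd q_{\iota(g)}$.
\end{itemize}
Then $|t|\in\SN$ whenever $\Gamma\vdash t:T$.
\end{thm}

Our first example shows the two roles played by patterns.

\begin{expl}
Let $f,g:\forall\alpha.\B(\alpha)\to\B(\wild)$. In the context
$x:\B(\alpha),y:\B(\beta)$, the erased rules on the left can be annotated
to give the pairs on the right:
\[
\begin{array}{l@{\qquad}l}
f\ (\Node\ x\ y)\to(\lambda z.f\ z)\ x &
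  f^\sharp(\node(\alpha,\beta))\to f^\sharp(\alpha)\\
f\ (\Node\ x\ y)\to g\ \Leaf &
  f^\sharp(\node(\alpha,\beta))\to g^\sharp(\leaf)\\
g\ (\Node\ x\ y)\to f\ (\Node\ y\ y) &
  g^\sharp(\node(\alpha,\beta))\to f^\sharp(\wild)
\end{array}
\]
No edge leaves the second pair, since $\leaf$ has the wrong shape. The only
cycle is the loop at the first pair, which is strict. So the theorem
applies to this non-confluent system.
\end{expl}

We have made some conventions of \cite{Rou11a} explicit. As in the examples
given there, pairs list the patterns of recursive arguments only, and
components without a cycle are unconstrained. We read the clause printed
there as $\node\ll\node$ as $\leaf\ll\leaf$. Finally, positivity means the
absence of negative occurrences, the $\beta_j$ are distinct and fresh, and
$\tau_f$ is closed. The next example shows that none of these last three
conditions can be dropped.

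\begin{expl}
Let $h:\forall\alpha.\B(\alpha)\to\B(\wild)$. If negative occurrences were
allowed, we could take
$c:\forall\alpha.\B(\alpha)\to\B(\alpha)\to\B(\node(\leaf,\alpha))$ with
$k_c=1$ and, writing $e=\Node\ \Leaf\ \Leaf$, the erased rules
\[ c\ \Leaf\to\lambda y.\Node\ y\ y\qquad
   h\ (\Node\ (\Node\ x\ y)\ z)\to h\ (c\ \Leaf\ e). \]
Annotate the two calls as $h\ \node(\leaf,\wild)$ and $c\ \wild$. The graph
has no edge, yet $h\ (\Node\ e\ e)$ reduces to itself.

Without the condition on the $\beta_j$, a symbol
$c:\forall\alpha\beta.\B(\alpha)\to\B(\beta)$ could have the rule
$c\ \gamma\ \gamma\ x\to x$ (with $k_c=1$) or
$c\ \gamma\ \gamma\to\lambda x{:}\B(\gamma).x$ (with $k_c=0$). Adding
$h\ \leaf\ \Leaf\to h\ \bot\ (c\ \leaf\ \bot\ \Leaf)$ gives an infinite
reduction, again with no edge in the graph. The open type
$c:\forall\alpha.\B(\alpha)\to\B(\gamma)$ with the rule $c\ \gamma\ x\to x$
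has the same effect, using $(\Lambda\gamma.c\ \leaf)\ \bot$ in place of
$c\ \leaf\ \bot$.
\end{expl}

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}

We first interpret types, and show that a well-typed term is computable if
its calls are. We then use the graph to obtain a well-founded relation on
calls, and conclude by induction on that relation.

\begin{dfn}
A \emph{path} is a finite word over $\{1,2,\mathsf L,\mathsf N\}$, and $W$
is the set of all paths. For $P,Q\subseteq W$ let
\[ P\otimes Q=\{\mathsf N\}\cup\{1w\mid w\in P\}\cup\{2w\mid w\in Q\}. \]
For untyped terms, put $\tp(\Leaf)=\{\mathsf L\}$,
$\tp(\Node\ t\ u)=\tp(t)\otimes\tp(u)$, and $\tp(t)=\emptyset$ in all other
cases. The set of \emph{paths of $t$} is
\[ S(t)=\bigcup_{t\to^*u}\tp(u). \]
\end{dfn}

For instance, a constant that rewrites both to $\Leaf$ and to
$\Node\ \Leaf\ \Leaf$ has the paths $\mathsf L$, $\mathsf N$, $1\mathsf L$
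and $2\mathsf L$. The three parts of $P\otimes Q$ are distinguished by
their first letter. Hence, writing $\#$ for cardinality,
\begin{gather}
P\otimes Q\subseteq P'\otimes Q'\iff P\subseteq P'\mbox{ and }Q\subseteq Q',
  \label{eq:incl}\\
\#(P\otimes Q)=1+\#P+\#Q.\label{eq:card}
\end{gather}

An untyped term is \emph{neutral} if it has the form $x\ \vec u$, or
$(\lambda x.t)\ u\ \vec u$, or $f\ u_1\ldots u_m$ with $m\ge k_f$. If $t$
is neutral, then $t\ u$ is neutral and is not itself a redex, since every
erased rule for $f$ has exactly $k_f$ arguments.

\begin{lem}\label{lem:paths}
Paths have the following properties.
\begin{enumerate}
\item $S(\Leaf)=\{\mathsf L\}$ and $S(\Node\ t\ u)=S(t)\otimes S(u)$.
\item $S(t)\supseteq\bigcup_{t\to t'}S(t')$, with equality if $t$ is
  neutral.
\item If $t\in\SN$, then $S(t)$ is finite.
\end{enumerate}
\end{lem}

\begin{prf}
(1) $\Leaf$ is normal, and the reducts of $\Node\ t\ u$ are exactly the
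terms $\Node\ t'\ u'$ with $t\to^*t'$ and $u\to^*u'$.
(2) We have $S(t)=\tp(t)\cup\bigcup_{t\to t'}S(t')$, and $\tp(t)$ is empty
for neutral $t$.
(3) Use the same identity and induction along $\to$. The set $\tp(t)$ is
finite, and $t$ has finitely many one-step reducts because $\R$ is finite.
\end{prf}

\begin{dfn}
A \emph{valuation} $\theta$ maps each pattern variable to an arbitrary
subset of $W$. A pattern $p$ then denotes the set $p\theta$ given by
\begin{gather*}
\alpha\theta=\theta(\alpha),\qquad \wild\,\theta=W,\qquad
\bot\theta=\emptyset,\\
\leaf\,\theta=\{\mathsf L\},\qquad
\node(p,q)\theta=p\theta\otimes q\theta.
\end{gather*}
Types denote sets of untyped terms:
\begin{align*}
\I{\B(p)}_\theta&=\{t\in\SN\mid S(t)\subseteq p\theta\},\\
\I{T\to U}_\theta&=\{t\mid t\ u\in\I{U}_\theta\mbox{ for all }
  u\in\I{T}_\theta\},\\
\I{\forall\alpha.T}_\theta&=\textstyle\bigcap_{P\subseteq W}
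  \I{T}_{\theta[\alpha\mapsto P]}.
\end{align*}
\end{dfn}

\begin{lem}\label{lem:girard}
Every set $X=\I{T}_\theta$ satisfies the \emph{Girard conditions}:
\begin{description}
\item[(G1)] $X\subseteq\SN$;
\item[(G2)] if $t\in X$ and $t\to t'$, then $t'\in X$;
\item[(G3)] a neutral term whose one-step reducts are all in $X$ is in $X$.
\end{description}
In particular, by (G3), $X$ contains all term variables.
\end{lem}

\begin{prf}
We use induction on $T$. For $\B(p)$ the conditions follow from
lemma~\ref{lem:paths}(2). They are preserved by intersections of non-empty
families, which settles $\forall\alpha.T$.

Consider $T\to U$. If $t\in X$, then $t\ x\in\I{U}_\theta\subseteq\SN$,
which gives (G1). Condition (G2) holds because $t\to t'$ implies
$t\ u\to t'\ u$. For (G3), let $t$ be neutral with its one-step reducts in
$X$. We show $t\ u\in\I{U}_\theta$ by induction along $\to$ on
$u\in\I{T}_\theta$. This term is neutral, and its one-step reducts have the
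form $t'\ u$ or $t\ u'$. The former are in $\I{U}_\theta$ by the assumption
on $t$, and the latter by the induction on $u$.
\end{prf}

\begin{dfn}
An \emph{instance} is a pair $(f,\vec P)$, where $\vec P$ is a tuple of
$n_f$ subsets of $W$. It is \emph{computable} if $f\in\I{A_f}_\theta$
whenever $\theta(\alpha_i)=P_i$ for all $i\le n_f$. For a substitution
$\sigma$ of untyped terms, we write $\sigma\models_\theta\Gamma$ if
$x\sigma\in\I{T}_\theta$ for each $x:T$ in $\Gamma$.
\end{dfn}

We state the correctness of typing relative to the calls that a term
actually makes. In this form it applies both to right-hand sides and to the
final conclusion.

\begin{thm}\label{thm:correct}
Let $\Gamma\vdash t:T$ with $t$ fully applied, and let
$\sigma\models_\theta\Gamma$. Suppose that $(g,\vec q\theta')$ is
computable for every call $g\ \vec q$ in $t$ and every valuation $\theta'$
that agrees with $\theta$ on $\FV(\Gamma)$. Then
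$|t|\sigma\in\I{T}_\theta$.
\end{thm}

The proof uses the customary properties of the interpretation.

\begin{lem}\label{lem:types}
The following hold for all types and valuations.
\begin{enumerate}
\item Suppose that $\theta(\alpha)\subseteq\theta'(\alpha)$ whenever
  $\alpha$ occurs positively in $T$, and
  $\theta'(\alpha)\subseteq\theta(\alpha)$ whenever it occurs negatively.
  Then $\I{T}_\theta\subseteq\I{T}_{\theta'}$. In particular,
  $\I{T}_\theta$ depends only on the values of $\theta$ at the free
  variables of $T$.
\item For a pattern substitution $\phi$ we have
  $\I{T\phi}_\theta=\I{T}_{\phi\theta}$, where
  $(\phi\theta)(\alpha)=\phi(\alpha)\theta$.
\item If $T\le U$, then $\I{T}_\theta\subseteq\I{U}_\theta$.
\end{enumerate}
\end{lem}

\begin{prf}
At atomic types, the claims follow from three facts: $p\theta$ is monotone
in the values of the variables of $p$; $(p\phi)\theta=p(\phi\theta)$; and
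$p\ll q$ implies $p\theta\subseteq q\theta$. Each is immediate by induction
on $p$, using (\ref{eq:incl}). The claims extend to all types by induction
on $T$. Indeed, the interpretation of an arrow is antitone in its domain
and monotone in its codomain, and at a quantifier, whose variable is fresh,
the induction hypothesis applies to each member of the intersection.
\end{prf}

\begin{prf}[ of theorem \ref{thm:correct}]
We use induction on the derivation, for all $\theta$ and $\sigma$.

Suppose first that $t$ is a call $g\ \vec q$. Its derivation consists of
\textbf{symb} followed by $n_g$ uses of \textbf{p-app}, interspersed with
uses of \textbf{sub}. A supertype of $\forall\alpha.U$ has the form
$\forall\alpha.U'$ with $U\le U'$, and then
$U\{\alpha\mapsto q\}\le U'\{\alpha\mapsto q\}$. So all uses of
\textbf{sub} can be moved to the end, and $T$ is reached from
$A_g\{\vec\alpha\mapsto\vec q\}$ by subtyping steps. As $(g,\vec q\theta)$
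is computable, lemma~\ref{lem:types}(2,3) gives
$g\in\I{A_g\{\vec\alpha\mapsto\vec q\}}_\theta\subseteq\I{T}_\theta$.

If $t$ is not a call, then the last rule is not \textbf{symb}. The terms in
its premises are fully applied, their calls are calls of $t$, and their
contexts contain $\Gamma$. They therefore inherit the hypothesis on calls.
\begin{itemize}
\item \textbf{ax}, \textbf{t-app}, \textbf{sub}: use respectively
  $\sigma\models_\theta\Gamma$, the interpretation of arrows, and
  lemma~\ref{lem:types}(3).
\item \textbf{leaf-intro}, \textbf{node-intro}: use
  lemma~\ref{lem:paths}(1), and the fact that $\Node\ u\ v\in\SN$ when
  $u,v\in\SN$.
\item \textbf{p-app}: by lemma~\ref{lem:types}(2),
  $\I{\forall\alpha.U}_\theta\subseteq\I{U}_{\theta[\alpha\mapsto p\theta]}
  =\I{U\{\alpha\mapsto p\}}_\theta$.
\item \textbf{p-lam}: since $\alpha\notin\FV(\Gamma)$, each
  $\theta[\alpha\mapsto P]$ agrees with $\theta$ on $\FV(\Gamma)$. So the
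  induction hypothesis applies to each of these valuations, as required.
\item \textbf{t-lam}: here $T=U\to V$ and $|t|\sigma=\lambda x.s$. The
  induction hypothesis, applied to $\sigma[x\mapsto u]$, gives
  \[ s\{x\mapsto u\}\in\I{V}_\theta\quad\mbox{for all }u\in\I{U}_\theta. \]
  Any $s$ with this property is in $\SN$ (take $u=x$), and its reducts have
  the property too, by (G2). We prove $(\lambda x.s)\ u\in\I{V}_\theta$ for
  all such $s$ and all $u\in\I{U}_\theta$, by induction along reduction of
  the pair $(s,u)$. The term is neutral, and each one-step reduct is either
  $s\{x\mapsto u\}$ or is covered by this induction. Hence (G3) applies.
\end{itemize}
\end{prf}

It remains to show that all instances are computable. The relation on which
we argue by induction involves only sets of paths.

\begin{dfn}
We write $(f,\vec P)\succ(g,\vec Q)$ if there are a pair
$f^\sharp(\vec p)\to g^\sharp(\vec q)$ of $\G$ and a valuation $\theta$
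such that
\[ p_i\theta\mbox{ is a finite subset of }P_i\quad(i\le k_f),\qquad
   Q_j=q_j\theta\quad(j\le k_g). \]
\end{dfn}

\begin{thm}\label{thm:wf}
Under the hypothesis of theorem~\ref{thm:main}, there is no infinite chain
$(f_0,\vec P^0)\succ(f_1,\vec P^1)\succ\cdots$.
\end{thm}

For this we relate the two syntactic tests of the criterion to inclusion
and to cardinality.

\begin{lem}\label{lem:patterns}
Let $p$ be a minimal pattern and $q$ any pattern.
\begin{enumerate}
\item If $p\theta\subseteq q\theta'$, then $p\bowtie q$.
\item If $p\theta$ is finite and $p\unrhd q$, then
  $\#(q\theta)\le\#(p\theta)$. The inequality is strict if $p\rhd q$.
\end{enumerate}
\end{lem}

\begin{prf}
(1) We use induction on $p$. If $p$ is a variable, or $q$ is a variable or
$\wild$, then $p\bowtie q$ holds trivially. Otherwise $p\theta$ contains
the word $\mathsf L$ or the word $\mathsf N$, according to the head of $p$,
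and $q\theta'$ contains that word only if $q$ has the same head. If this
head is $\leaf$ we are done. If it is $\node$, then (\ref{eq:incl}) and the
induction hypothesis give $p_1\bowtie q_1$ and $p_2\bowtie q_2$ for the
components. The two unifiers combine, since they concern disjoint
variables.

(2) The case $p=q$ is trivial. For $p\rhd q$, use induction on the
derivation. By (\ref{eq:card}), a finite set $P\otimes Q$ has more elements
than $P$ and than $Q$, which handles the first clause. Its cardinality is
strictly increasing in $\#P$ and in $\#Q$, which handles the second.
\end{prf}

\begin{prf}[ of theorem \ref{thm:wf}]
Suppose there is such a chain, and let step $m$ be witnessed by the pair
$d_m=f_m^\sharp(\vec p^m)\to f_{m+1}^\sharp(\vec q^m)$ and the valuation
$\theta_m$. For each recursive position $i$ of $f_{m+1}$ we have
\begin{equation}\label{eq:chain}
p^{m+1}_i\theta_{m+1}\subseteq P^{m+1}_i=q^m_i\theta_m .
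\end{equation}
By lemma~\ref{lem:patterns}(1), $d_0,d_1,\ldots$ is a walk in $\G$. As $\G$
is finite, the walk eventually stays in one strongly connected component,
which contains a cycle. Let $\iota$ be its recursive index. From that point
on, consider the natural numbers $s_m=\#(p^m_{\iota(f_m)}\theta_m)$. By
(\ref{eq:chain}) and lemma~\ref{lem:patterns}(2),
\[ s_{m+1}\le\#(q^m_{\iota(f_{m+1})}\theta_m)\le s_m , \]
and $s_{m+1}<s_m$ if $d_m$ is strict. So some tail of the walk has no
strict pair. The first repeated vertex in that tail closes a cycle with no
strict pair, contrary to the hypothesis.
\end{prf}

We can now treat the function symbols.

\begin{thm}\label{thm:symbols}
If there is no infinite $\succ$-chain, then every instance is computable.
\end{thm}

\begin{prf}
We use well-founded induction along $\succ$. Fix an instance $(f,\vec P)$
and a valuation $\theta$ with $\theta(\alpha_i)=P_i$ for all $i\le n_f$,
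and write $k=k_f$. We must show that
\[ f\ t_1\ldots t_k\in\I{T_f}_\theta\quad\mbox{whenever }t_i\in\SN
   \mbox{ and }S(t_i)\subseteq P_i\mbox{ for all }i\le k. \]
We do so by an inner induction along reduction of the tuple $\vec t$. The
term $f\ \vec t$ is neutral, so by (G3) it is enough to consider its
one-step reducts. A step inside some $t_i$ preserves the assumptions on
$\vec t$, by lemma~\ref{lem:paths}(2), and is covered by the inner
induction.

Any other step applies a rule at the root. In the notation of
definition~\ref{def:rule}, we then have $t_i=|l_i|\sigma$, and the reduct
is $|r|\sigma$. We may take $\sigma$ to be the identity outside the
variables of $\vec l$. Each term variable $x$ of $\vec l$ is declared in
$\Gamma$ with a type $\B(\gamma_x)$, and the variables $\gamma_x$ and
$\beta_j$ are pairwise distinct. So we can choose a valuation $\psi$ with
\[ \psi(\gamma_x)=S(x\sigma),\qquad\psi(\beta_j)=P_j . \]
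Induction on the minimal typing of $l_i$, using lemma~\ref{lem:paths}(1),
gives
\begin{equation}\label{eq:exact}
p_i\psi=S(|l_i|\sigma)=S(t_i).
\end{equation}

We check the hypotheses of theorem~\ref{thm:correct} for
$\Gamma\vdash r:T_f\phi$, with $\sigma$ and $\psi$.
\begin{itemize}
\item If $x$ occurs in $\vec l$, then $x\sigma$ is a subterm of some $t_i$.
  So it is in $\SN$, and hence in $\I{\B(\gamma_x)}_\psi$. For the other
  variables of $\Gamma$, the term $x\sigma=x$ belongs to every
  interpretation. Thus $\sigma\models_\psi\Gamma$.
\item Let $g\ \vec q$ be a call in $r$, and let $\psi'$ agree with $\psi$
  on $\FV(\Gamma)$. The variables of $p_i$ are in $\FV(\Gamma)$, so
  $p_i\psi'=S(t_i)$ by (\ref{eq:exact}). This subset of $P_i$ is finite by
  lemma~\ref{lem:paths}(3). Hence $(f,\vec P)\succ(g,\vec q\psi')$, and the
  latter instance is computable by the outer induction.
\end{itemize}
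We obtain $|r|\sigma\in\I{T_f\phi}_\psi=\I{T_f}_{\phi\psi}$. The valuation
$\phi\psi$ sends $\alpha_i$ to $S(t_i)\subseteq P_i$ for $i\le k$, and
$\alpha_j$ to $P_j$ for $j>k$, and $T_f$ has no other free variables. The
positivity condition and lemma~\ref{lem:types}(1) therefore give
$\I{T_f}_{\phi\psi}\subseteq\I{T_f}_\theta$.
\end{prf}

\begin{prf}[ of theorem \ref{thm:main}]
By theorems~\ref{thm:wf} and~\ref{thm:symbols}, every instance is
computable. Let $\Gamma\vdash t:T$. Replacing each symbol $g$ in $t$ by
$\Lambda\vec\alpha.g\ \vec\alpha$ makes $t$ fully applied, and changes
neither its type nor its erasure. For any $\theta$, the identity
substitution satisfies $\mathrm{id}\models_\theta\Gamma$ by
lemma~\ref{lem:girard}. Theorem~\ref{thm:correct} gives
$|t|\in\I{T}_\theta\subseteq\SN$.
\end{prf}

\section{Comparison, future work}\label{sec:comp}

The only earlier proof of theorem~\ref{thm:main} known to us is Roux's. Our
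comparison is with the appendix of \cite{Rou11a}; we have not compared the
texts of the conference version \cite{Rou11b} or of his thesis
\cite{Rou11c}. We keep his overall plan: interpret types by sets satisfying
the Girard conditions, choose the most precise valuation at a redex, and
return to the given valuation by positivity. Lemmas~\ref{lem:girard}
and~\ref{lem:types} are routine in both proofs. The simplification lies in
the part that is specific to the criterion.

\begin{itemize}
\item \emph{Matching.} Roux assigns a pattern to each normal form and
  defines a partial matching function from terms and patterns to
  valuations. Three lemmas show that it is defined at a redex, that its
  values are realized by normal forms, and that it is least for a preorder
  on sets of patterns. Equation~(\ref{eq:exact}) replaces these two
  constructions and three lemmas.
\item \emph{Decrease.} Roux introduces a second embedding preorder, on
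  normal forms. Three further lemmas prove it well-founded and transfer the
  decrease of patterns to it. The transfer runs backwards, finding an
  earlier normal form above each later one, so K\"onig's lemma is needed to
  assemble a descending sequence. Here each step of a chain carries one
  natural number, and equation~(\ref{eq:card}) gives the decrease. Finite
  branching is used only in lemma~\ref{lem:paths}(3).
\item \emph{Induction.} Roux's chains consist of tuples of terms linked by
  reductions, and his induction on typing is run a second time for
  right-hand sides. Our relation $\succ$ mentions neither terms nor
  reduction, and theorem~\ref{thm:correct} serves both purposes.
\end{itemize}
Normal forms do not appear in our proof, and atomic types need no
inductively defined set of computable trees.

Several ingredients are borrowed. The computability method is that of Tait
and Girard \cite{GLT89}. Our neutral terms, which take the arity of symbols
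into account and so are closed under application, are those of
\cite{BGH19}. Restricting correctness to terms whose calls are known to be
computable is the idea of the computability closure \cite{BJO02,BGH19}.
Interpreting a base type by a condition on all constructor reducts, and
combining minimal annotations with a monotone result type, are familiar
from Blanqui's size-based termination \cite{Bla04,Bla18}. Our instances
resemble the labelled symbols of Blanqui and Roux \cite{BR09}. The
definition of $S(t)$ combines two old ideas: collecting the approximants of
all reducts of a term \cite{Wad76}, and approximating a set of trees by its
paths, as in type analysis of logic programs \cite{FSVY91}. Our
contribution is the observation that this approximation is exact for
minimal typing, and justifies both the edges and the decrease condition of
Roux's graph.

The neighbouring termination results do not apply directly. The
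domain-theoretic methods of Berger \cite{Ber05} and of Coquand and Spiwack
\cite{CS07} assume left-linear, non-overlapping rules, and the dependency
pair theorem of \cite{BGH19} assumes local confluence. In \cite{Bla18},
annotations are upper bounds on an ordinal size. Any two such bounds are
comparable, whereas the graph treats $\leaf$ and $\node(\leaf,\leaf)$ as
incompatible.

The decrease condition enters our proof only through theorem~\ref{thm:wf},
so any other argument against infinite $\succ$-chains also gives strong
normalization. One such argument is the size-change principle \cite{LJB01},
whose use is suggested in \cite{Rou11a}. Suppose that every infinite walk
$(f_m^\sharp(\vec p^m)\to f_{m+1}^\sharp(\vec q^m))_m$ in $\G$ admits
positions $i_m$ with $p^m_{i_m}\unrhd q^m_{i_{m+1}}$ for all large $m$, and
$p^m_{i_m}\rhd q^m_{i_{m+1}}$ for infinitely many $m$. Along an infinite
chain, (\ref{eq:chain}) and lemma~\ref{lem:patterns} would make the natural
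numbers $\#(p^m_{i_m}\theta_m)$ eventually non-increasing and infinitely
often decreasing, which is impossible. The conclusion of
theorem~\ref{thm:main} therefore holds under this weaker hypothesis.

Roux also conjectures an extension to datatypes with functional arguments,
such as Brouwer ordinals. A value of such a type can have infinitely many
paths, so counting would have to give way to an ordinal rank. We leave this
case open.

\end{document}
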